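# A Discontinuous Depinning Transition in the Generalized Epidemic Process in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and field theory indicate that cooperative contagion on a lattice can have a first order percolation transition, which coincides with the depinning of an interface. We prove that this happens for the generalized epidemic process (GEP) on the nearest-neighbor lattice $\mathbb Z^d$, for every $d\ge3$. The seed is a tilted half-space, and the infection probabilities lie in a region of parameter space with nonempty interior. As one of these probabilities is varied, the density of infected sites far from the seed jumps from exactly zero to a value close to one. For vicinal seeds we locate the threshold up to logarithmic factors and find that it depends on the tilt. Overhangs are allowed throughout. We show that, uniformly across the transition, they are confined to a thin layer and to sparse finite islands.

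## I. Introduction

Cooperativity can make a percolation transition abrupt. A basic example is the generalized epidemic process of Janssen, Müller and Stenull [1], in which the chance of infecting a site depends on how often it has been attacked before. Bizhani, Paczuski and Grassberger [2] related this process to the contagion model of Dodds and Watts [3] and computed its phase diagrams. They found a first order line on random graphs and on hypercubic lattices with $d\ge3$. On lattices they identified it with the depinning of an interface, at which the density of wetted sites should jump from zero to a positive value.

On random graphs the jump follows from a self-consistency equation. On lattices the evidence has been numerical or perturbative [1,2,4,5]. The difficulty is to exclude an intermediate phase in which the cluster advances forever while filling only a small fraction of space. The distinction is real: in $d=2$, critically pinned interfaces appear always to be fractal [6].

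Rigorous work has addressed neighboring questions. Toninelli and Biroli [7] proved discontinuity for the spiral model, a planar automaton with a specially designed rule. Bodineau and Teixeira [8] studied depinning for interfaces given by a height function, which excludes overhangs by definition. Closest to our setting is polluted bootstrap percolation [9,10]. Gravner, Holroyd and Sivakoff [10] showed that its final density in $d=3$ tends to $0$ or to $1$ in separated parameter regimes, which leaves open what happens in between. We know of no earlier proof of a jump for the GEP on $\mathbb Z^d$.

Here we prove such a jump. We show that intermediate densities are impossible on a whole parameter interval, one end of which is pinned and the other depinned. No information about the critical point itself is needed.

Several tools are borrowed. Blocking by mutually protecting orthants, and the resulting power law for the obstacle density, come from [10] and rest on Lipschitz percolation [11]. Sorting rare defects by scale and going around them follows Gács [12] and the theory of subcritical cellular automata [13]. The new step is to control the infected set where neither blocking nor growth can be established directly.

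## II. The Generalized Epidemic Model: Complex Contagion from a Planar Seed

### A. The GEP as a Threshold Process

Each infected site attacks each neighbor once. An attack on a site that has resisted $k$ earlier attacks succeeds with probability $p_k$. As in [2], let $q_k$ be the probability that $k$ attacks suffice, so that $q_1=p_0$ and $q_{k+1}=q_k+(1-q_k)p_k$.

Equivalently, the sites carry independent thresholds $\tau_x\in\{1,\dots,2d,\infty\}$ with $P(\tau_x\le k)=q_k$. At each time step, every site with at least $\tau_x$ infected neighbors becomes infected for good. The seed is the half-space
$$S=\{x\in\mathbb Z^d:\ n\cdot x\le0\}.$$
Let $A$ be the set of sites that are eventually infected. The sites of $H=\mathbb Z^d\setminus A$ are called *healthy*.

The order parameter is the density far from the seed,
$$\varphi=\lim_{n\cdot x\to\infty}P(x\in A).$$
To see that the limit exists, let $A_\infty$ be the intersection over $h>0$ of the final sets grown from $\{n\cdot x\le-h\}$. Then $A_\infty\subset A$, it is a translation-covariant function of the thresholds, and $P(x\in A)$ decreases to $P(0\in A_\infty)$. By the usual coupling, $\varphi$ is nondecreasing in each $q_k$.

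### B. The GEP on Regular Lattices: The Jump at Depinning

We consider the cooperative regime
$$q_{d-2}\le a^{d+1},\qquad q_{d-1}=a,\qquad q_d=1-b,\qquad q_{d+1}\ge1-a^{d+1},\tag{1}$$
with $a$ small. Most sites need $d$ infected neighbors. Sites with $\tau\le d-1$ are *weak* and have density $a$. Sites with $\tau\ge d+1$ are *obstacles* and have density $b$. Spreading by a single contact and immune sites are both allowed, since (1) is compatible with $0<q_1<\dots<q_{2d}<1$. We vary $b$ and keep all $q_k$ with $k\ne d$ fixed. Put $\lambda=\lceil\ln(1/a)\rceil$.

**Theorem 1.** *For every $d\ge3$ there are $\theta,a_0>0$ with the following property. Assume (1) with $0<a<a_0$, and let $n\in\mathbb R^d$ satisfy*
$$\min_i n_i=1,\qquad \max_i n_i=K,\qquad \lambda^{4d}\le K\le a^{-\theta}.\tag{2}$$
*Then there is a threshold $b_c$, with*
$$\lambda^{-2d-1}Ka^d\ \le\ b_c\ \le\ \lambda\,n_1\cdots n_d\,a^d,\tag{3}$$
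*such that*
$$\varphi\ge1-a^\theta\ \text{ for }b<b_c,\qquad \varphi=0\ \text{ for }b>b_c .$$

For the vicinal seed $n=(1,\dots,1,K)$, Eq. (3) gives $b_c=Ka^d$ up to powers of $\lambda$. The first order line therefore depends on the orientation of the seed. Such a dependence is familiar from numerical work on anisotropic depinning and on the quadratic contact process [14].

Theorem 1 rests on a description of the cluster that holds on both sides of $b_c$ and at $b_c$ itself. Write $x\le y$ for the coordinatewise order and $\mathbf 1=(1,\dots,1)$. A set $D$ is a *down-set* if $x\le y\in D$ implies $x\in D$. Its boundary has no overhangs.

**Theorem 2.** *Under the assumptions of Theorem 1, let*
$$\lambda^2a^d\le b\le K^da^d,\tag{4}$$
*and put $w=\lceil a^{-1/(4d^2)}\rceil$. There is a translation-covariant random set $Z'$, with $P(0\in Z')\le a^\theta$ and almost surely only finite clusters, and a random down-set $D\supset S$, such that almost surely*
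$$D\setminus Z'\ \subset\ A\ \subset\ (D+3w\mathbf 1)\cup Z'.\tag{5}$$
*Moreover, either $\varphi=0$ or $\varphi\ge1-a^\theta$.*

### C. Why Intermediate Densities Are Excluded

We outline the argument here. Complete proofs are in the supplementary material.

Take $D$ to be the largest down-set that is fully infected apart from sparse defects. Away from the defects, each inner corner of $D$ is an obstacle. The edges leaving such a corner are short and healthy, since otherwise the obstacle would be overrun.

An infected site above $D$ cannot owe its infection to $D$ alone. The healthy edges, together with nearby obstacles, force it to have an earlier infected site above $D$ in each of several directions. This choice of directions lets us trace its ancestry around the defects forever, which is impossible. Hence the cluster stays close to $D$.

A single healthy site outside the defects now excludes a whole orthant from $D$, and this forces $\varphi=0$. If there is no such site, only defects stay healthy.

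The condition $d\ge3$ enters in Sec. S2, where healthy sites are followed around defects within a two-dimensional plane of directions, none of which can be pinned.

## III. Conclusions

We have proved that the GEP on $\mathbb Z^d$, $d\ge3$, has a first order depinning transition at a nontrivial threshold. This establishes, in the regime (1)–(2), the jump of the wetted density proposed in [2]. The jump tends to its largest possible size as $a\to0$.

The regime (1) does not contain the two-parameter family simulated in [2]. Point seeds and the orientations $(1,0,\dots,0)$ and $(1,\dots,1)$ are not covered either. We also obtain no critical or tricritical exponents. Within our regime, Eq. (5) shows that the pinned cluster has no overhangs beyond a layer of fixed thickness and sparse finite islands. Whether the islands affect the universality class, a question about overhangs raised in [2], remains open.

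---

# Supplementary Material

Throughout we assume (1), (2) and (4). Constants $C,c>0$ depend only on $d$. We choose $\theta$ small and then $a_0$ small. Thus $K$ exceeds any given constant, while any given power $K^C$ is below any given negative power of $a$.

Distances are Euclidean, $B(x,r)$ is a closed ball, and $s(v)=\sum_i v_i$. Boxes and segments are parallel to the axes, and $\mathbb N=\{0,1,\dots\}$.

## S1. Length Scales and Defects

Let $\gamma=1/(100d^4)$ and
$$M=\lceil1/a\rceil,\quad u=\lceil M/(10d)\rceil,\quad L=\lceil\gamma\lambda/a\rceil,\quad L'=6dL,\quad T=\lceil\lambda^2/a\rceil .$$
Then $w\ll M\ll L\ll T$. For $k\ge0$ put
$$\Lambda_k=K^{4d+k},\qquad R_0=\Lambda_0^3T,\qquad R_{k+1}=\Lambda_k^{10}R_k .$$

A site $x$ is a *defect* unless the following hold for all sites, segments and boxes in $B(x,R_0)$.

- **(G1)** Every threshold is $d-1$, $d$ or $d+1$.
- **(G2)** Any two obstacles differ by more than $10w$ in every coordinate.
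- **(G3)** Each of the $2d$ axis rays from an obstacle has a weak site within distance $L$.
- **(G4)** Every segment of $T$ sites contains a weak site.
- **(G5)** Every box of at most $1/b$ sites contains at most $\lambda$ obstacles.
- **(G6)** Every cube of $u^d$ sites contains an obstacle whose $2d$ rays have no weak site within distance $M$.
- **(G7)** For every site $y$ and axis $j$ there is $t\in\{1,\dots,w\}$ such that the segments $y+te_j+[0,L']e_i$, $i\ne j$, contain no weak site.
- **(G8)** Every cube $y+[-3w,3w]^d$ contains at most $d$ weak sites.

We bound the probability that one of these fails in a ball of radius $2R_0\le K^C/a$. Union bounds give:

| Condition | Bound on the failure probability |
|---|---|
| (G1) | $CR_0^da^{d+1}$ |
| (G2) | $CR_0^{2d-1}wb^2$ |
| (G3) | $CR_0^d\,b\,(1-a)^L$ |
| (G4) | $CR_0^de^{-\lambda^2}$ |
| (G5) | $CR_0^{2d}/\lambda!$ |
| (G6), with (G2) holding | $CR_0^de^{-c\lambda^2}$ |
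| (G7) | $CR_0^de^{-\sqrt w}$ |
| (G8) | $CR_0^d(Caw^d)^{d+1}$ |

For (G6), condition on the obstacles. Under (G2) their rays are disjoint, so each qualifies independently with probability at least $(1-2a)^{2dM}\ge c$. The mean number of obstacles in a cube is $bu^d\ge c\lambda^2$. For (G7), the values of $t$ succeed independently, each with probability at least $(1-a)^{dL'}\ge w^{-1/2}$. Every entry of the table is at most $K^Ca^\gamma$.

Let $F_0$ be the set of defects, and define
$$F_{k+1}=\{x\in F_k:\ 10R_k<|x-y|\le R_{k+1}\text{ for some }y\in F_k\}.$$
This definition gives the following property.

**(I)** If $\operatorname{dist}(x,F_{k+1})>R_{k+1}$, then $F_k\cap B(x,R_{k+1}/2)$ is empty or lies in $B(z,10R_k)$ for some $z\in F_k$.

Put
$$N_k^p=\{x:\operatorname{dist}(x,F_k)\le\Lambda_k^pR_k\},\qquad Z=\bigcup_kN_k^3,\qquad Z'=\bigcup_kN_k^7 .$$
A site is *clean* if it lies in no $N_k^6$. If $x$ is clean, then (G1)–(G8) hold in $B(x,R_0)$, and this ball misses $Z$.

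**Lemma 1.** *We have $P(0\in Z')\le a^\theta$. Almost surely, every $x$ satisfies $\operatorname{dist}(x,F_k)>R_{k+1}$ for all large $k$, and all clusters of $Z'$ are finite.*

*Proof.* By induction, the event $x\in F_k$ depends only on $B(x,2R_k)$. Let $P_k$ be the probability that $F_k$ meets $B(0,R_k)$, so that $P_0\le K^Ca^\gamma$.

Cover $B(0,2R_{k+1})$ by $C\Lambda_k^{10d}$ balls of radius $R_k$. If $F_{k+1}$ meets $B(0,R_{k+1})$, then $F_k$ meets two of these balls with centers more than $8R_k$ apart. These two events are independent, so $P_{k+1}\le\Lambda_k^{21d}P_k^2$. Since $\sum_k2^{-k}\ln\Lambda_k\le C\ln K$, we get
$$P_k\le(K^CP_0)^{2^k}\le a^{\gamma2^{k-1}} .$$
Hence
$$\sum_kP\big(\operatorname{dist}(0,F_k)\le R_{k+1}\big)\le\sum_kC\Lambda_k^{10d}P_k\le a^\theta .$$
This and the Borel–Cantelli lemma give the first two claims.

Next consider a path in $\bigcup_{i<k}N_i^7$ that stays farther than $R_k$ from $F_k$. We claim that it never gets farther than $R_k/4$ from its start. For $k=0$ there is no such path.

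For the step to $k+1$, stop the path if its distance from the start exceeds $R_{k+1}/4$, and apply (I). If the set in (I) is empty, the induction hypothesis applies to the whole path. Otherwise it applies before the first and after the last visit to $B(z,2\Lambda_k^7R_k)$. The displacement is thus at most $4\Lambda_k^7R_k+R_k<R_{k+1}/4$, so the path was never stopped.

Given $x$, choose $k$ with $\operatorname{dist}(x,F_i)>R_{i+1}$ for all $i\ge k$. The claim then confines the $Z'$-cluster of $x$ to $B(x,R_k/4)$. ∎

## S2. The Depinned Phase

Put $\eta=1/(4^dbT^d)$. By (4), $K^{-d-1}\le\eta\le1$. Call a vector $m$ *admissible* if its coordinates are positive and
$$K^{-d-3}\le\frac{\min_i m_i}{\max_i m_i}\le\frac\eta2 .$$
For any vector, let $\mu_1\le\dots\le\mu_d$ be the ordered absolute values of its coordinates.

**Lemma 2.** *Every admissible $m$ lies in a two-dimensional subspace $\Pi$ all of whose vectors satisfy*
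$$\mu_1\le\eta\mu_d,\qquad \mu_2\ge K^{-d-4}\mu_d .\tag{6}$$

*Proof.* We may assume that $m_1$ is the smallest coordinate and that $m_d=1$ is the largest. Put
$$\kappa_1=0,\qquad \kappa_2=-1/m_2,\qquad \kappa_d=1,\qquad \kappa_i=i-1\quad(2<i<d).$$
Let $\Pi$ consist of the vectors $v_i=m_i(\alpha+\kappa_i\beta)$ with $\alpha,\beta\in\mathbb R$. Since $v_2+v_d=\alpha(1+m_2)$, we have $|v_1|\le2m_1\mu_d\le\eta\mu_d$.

Two indices satisfy $|\alpha+\kappa_i\beta|\le\mu_2/m_1$. Their values of $\kappa$ differ by at least $1$, and one of them is at most $d$ in modulus. Hence $|\beta|\le2\mu_2/m_1$ and $|\alpha|\le(2d+1)\mu_2/m_1$. It follows that $\mu_d\le|\alpha|+d|\beta|\le(4d+1)\mu_2/m_1$, which gives (6). ∎

Define
$$H_k=H\setminus\bigcup_{i<k}N_i^3,\qquad\rho_0=3dT,\qquad\rho_{k+1}=K\Lambda_k^4R_k .$$
Note that $\rho_k\le R_k$.

**Lemma 3.** *Let $\Pi$ be as in Lemma 2 and let $v\in\Pi$ be a unit vector. If $y\in H_k$ and $\operatorname{dist}(y,F_k)>R_k$, there is $y'\in H_k$ with*
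$$|y'-y|\le\rho_k,\qquad v\cdot(y'-y)\le-\rho_k/\Lambda_k .$$

*Proof for $k=0$.* The argument does not involve the seed, so by lattice symmetry we may take $v_i=-\mu_i$. Put $g=T\max(\mu_1,\eta\mu_2)$, and $h_i=\lceil2g/\mu_i\rceil$ for $i\ge2$. By (6),
$$g/\mu_i\le T\ \ (i\ge2),\qquad g/\mu_d\le\eta T,\qquad g\ge K^{-2d-5}T/\sqrt d\ge\rho_0/\Lambda_0\ge1 .$$
The box $Q=y+[-T,T]\times\prod_{i\ge2}[0,h_i]$ therefore has at most $4^d\eta T^d=1/b$ sites. Any site $y'$ on one of its faces $y'_i=y_i+h_i$ satisfies $|y'-y|\le\rho_0$ and $v\cdot(y'-y)\le\mu_1T-2g\le-g$. It suffices to show that these faces are not all infected.

Suppose they are. Treat the remaining lines of $Q$ parallel to $e_1$ in decreasing order of the sum of their other coordinates. We maintain an interval $J$ of first coordinates, measured from $y_1$, on which all treated lines are infected. Initially $J=[-T,T]$.

On $J$, each site of the next line has $d-1$ infected neighbors off the line. Its weak sites are thus infected, and the infection spreads from them along the line through non-obstacles. By (G2) the line has at most one obstacle. There are three cases.

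- If there is no obstacle in $J$, the line fills on $J$ by (G4).
- If the obstacle is farther than $L$ from both ends of $J$, both sides fill by (G3). The obstacle then has $d+1$ infected neighbors and is infected too.
- Otherwise, remove $L+1$ sites from one end of $J$, including the obstacle, and use the first case.

By (G5), $J$ loses at most $\lambda(L+1)\le T/2$ sites in total. It always contains $[-T/2,T/2]$, as needed for (G4). So $y$ is infected, a contradiction.

*Step from $k$ to $k+1$.* Write $\Lambda,R,\rho$ for $\Lambda_k,R_k,\rho_k$. Take $z$ from (I), so that $|y-z|>\Lambda^3R$. If the set in (I) is empty, take any $z$ at such a distance. The induction hypothesis applies at all sites of $H_k\cap B(y,\rho_{k+1})$ outside $B(z,11R)$.

Let $\pi$ be the orthogonal projection onto $\Pi$. We first show how to steer toward a target $p\in\Pi$. If the current site $x$ has $\delta=|\pi x-p|\ge\Lambda\rho$, apply the hypothesis to the vector $(\pi x-p)/\delta$. The new distance $\delta'$ obeys
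$$\delta'^2\le\delta^2-2\delta\rho/\Lambda+\rho^2,\qquad\text{so}\qquad\delta'\le\delta-\rho/(2\Lambda).$$
Starting from $\delta\le2\Lambda R$, we thus reach $\delta\le\Lambda R$ by steps of total length at most $5\Lambda^2R$. The projection stays within $2\Lambda R$ of $p$. In this way we can follow any sequence of targets, starting at $\pi y$, with spacing at most $\Lambda R$.

Choose the first three targets in steps of $\Lambda R$ directly away from $\pi z$. Then follow the line in direction $-v$, replacing any chord of the disc of radius $3\Lambda R$ about $\pi z$ by an arc. Stop at a point that lies between $3\Lambda^3R$ and $7\Lambda^3R$ along the line and at least $2\Lambda^3R$ from $\pi z$. At most $9\Lambda^2$ targets are needed, so the steps have total length at most $45\Lambda^4R\le\rho_{k+1}$.

The chain of sites never enters $B(z,11R)$. While heading for the first two targets it moves at most $10\Lambda^2R$. Afterwards its projection stays at least $\Lambda R$ from $\pi z$.

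The final site $y'$ is farther than $\Lambda^3R+10R$ from $z$, so $y'\in H_{k+1}$. Moreover
$$v\cdot(y'-y)\le-3\Lambda^3R+4\Lambda R\le-\rho_{k+1}/\Lambda_{k+1}.\qquad∎$$

Let $H^*=H\setminus Z$. Given $y\in H^*$, take the least $k$ such that $\operatorname{dist}(y,F_i)>\Lambda_i^3R_i+\rho_k$ for all $i\ge k$. It exists by Lemma 1. Its minimality gives
$$k=0\quad\text{or}\quad\operatorname{dist}(y,F_{k-1})\le2\Lambda_{k-1}^3R_{k-1}.\tag{7}$$
For every admissible $m$, Lemma 3 at this scale yields
$$y'\in H^*,\qquad|y'-y|\le\rho_k,\qquad m\cdot(y'-y)\le-|m|\rho_k/\Lambda_k .\tag{8}$$

**Lemma 4.** *At $b=b_-:=\lambda^{-2d-1}Ka^d$ we have $\varphi\ge1-a^\theta$.*

*Proof.* This value satisfies (4), and $\eta/2\ge1/K$, so $n$ is admissible. If $H^*$ were nonempty, iterating (8) with $m=n$ would lead to a healthy site inside the seed. Hence $H\subset Z$, and Lemma 1 applies. ∎

## S3. The Filled Part of the Cluster

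Define
$$D=\{x:\ \text{there is no }y\in H^*\text{ with }y\le x\}.$$
This is a down-set, with $S\subset D$ and $D\setminus Z\subset A$. A *corner* is a minimal element of the complement of $D$. Corners belong to $H^*$. Every site outside $D$ lies above a corner, because only finitely many sites below it are outside $S$.

We first show that the faces of $D$ are small near clean sites.

**Lemma 5.** *If $x\in D$ is clean, every $y\in H^*$ with $y\le x+T\mathbf 1$ satisfies $|y-x|<\Lambda_0^2T$.*

*Proof.* Put $\epsilon=K^{-d-2}$ and
$$\Psi(v)=d\epsilon s(v)-\big|(v-\epsilon s(v)\mathbf 1)_-\big| ,$$
where $(\cdot)_-$ is the vector of negative parts. We evaluate $\Psi$ at $v=x-y$ for $y\in H^*$, and write $s=s(v)$.

If $\Psi(v)>0$, then $s>0$ and $v_i\ge-d\epsilon s$ for all $i$. This implies $|v|\le2s$ and $n\cdot v\ge s/2$. As $n\cdot v<n\cdot x$, only finitely many $y\in H^*$ have $\Psi>0$.

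Suppose $y$ violates the lemma. Then $v\ge-T\mathbf 1$ and $s\ge\Lambda_0^2T/2$. At least one coordinate of $v$ exceeds $\epsilon s$, so
$$\Psi(v)\ge d\epsilon s-\sqrt{d-1}\,(\epsilon s+T)\ge\epsilon s .$$
Now replace $y$ by a maximizer of $\Psi$ over $H^*$. Since $\Psi\le d\epsilon s$, it has $s\ge\Lambda_0^2T/(2d)$.

Let $\zeta=(v-\epsilon s\mathbf 1)_-$ and $\nu=\zeta/|\zeta|$. Because $x\in D$, some $v_i$ is negative, so $|\zeta|\ge\epsilon s$. The vector $\nu$ is nonnegative and has a zero coordinate. Hence
$$m=\nu+\epsilon\,(d-s(\nu))\,\mathbf 1$$
has $|m|\ge1$, and the ratio of its smallest to its largest coordinate lies in $[\epsilon/2,\,d^{3/2}\epsilon]$. So $m$ is admissible.

For a vector $h$ put $h'=h-\epsilon s(h)\mathbf 1$, so that $|h'|\le|h|$. Then
$$|(v-\epsilon s\mathbf 1+h')_-|\le|\zeta-h'|\le|\zeta|-\nu\cdot h'+\frac{|h'|^2}{2|\zeta|},$$
and therefore
$$\Psi(v+h)\ge\Psi(v)+m\cdot h-\frac{|h|^2}{2\epsilon s}.$$
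Take $h=y-y'$ with $y'$ from (8). This strictly increases $\Psi$ provided that $\epsilon s\ge\Lambda_k\rho_k$.

For $k=0$ this condition follows from $s\ge\Lambda_0^2T/(2d)$. For $k\ge1$, Eq. (7) and the cleanness of $x$ give $|v|\ge\Lambda_{k-1}^6R_{k-1}/2$. Thus
$$\epsilon s\ge\epsilon\Lambda_{k-1}^6R_{k-1}/4\ge K^2\Lambda_{k-1}^5R_{k-1}=\Lambda_k\rho_k .$$
This contradicts maximality. ∎

The *edge* of a corner $o$ in direction $i$ consists of the sites $o+te_i$, $t\ge0$, such that $o+te_i-e_j\in D$ for all $j\ne i$. It is an initial segment of the ray and contains $o$.

**Lemma 6.** *Let $x\in D$ be clean and let $o\le x+L\mathbf 1$ be a corner. Then $o$ is an obstacle and its edges are healthy. For each $i$ there is a corner $o^i$, also an obstacle, with*
$$o_i<o^i_i\le o_i+L,\qquad o^i_j<o_j-10w\quad(j\ne i).\tag{9}$$
*The edge in direction $i$ consists of the sites $o+te_i$ with $0\le t<o_i^i-o_i$.*

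*Proof.* By Lemma 5, all sites considered lie in $B(x,R_0)$, where $D$ is fully infected. A corner there is healthy and has $d$ infected neighbors, so it is an obstacle.

Suppose that a site $o+te_i$ of the edge, with $1\le t\le L$, is infected. By (G2), the infection runs back along the edge to $o+e_i$. Then $o$ has $d+1$ infected neighbors, contradicting (G1). A weak site on the edge would be infected. So by (G3) the edge has $h\le L$ sites, and all are healthy.

For some $j\ne i$ we have $o+he_i-e_j\notin D$. Choose a corner $o^i$ below this site. Since $o+(h-1)e_i-e_j\in D$, we have $o^i_i=o_i+h$. As $o^i\le x+T\mathbf 1$, Lemma 5 applies to it as well, so it is an obstacle in $B(x,R_0)$. Now (G2) gives (9). ∎

## S4. Confinement of Overhangs

Let $D'=D+3w\mathbf 1$, a down-set containing $D$, and let $X=A\setminus D'$. We will show that $X\subset Z'$.

We use the following *barrier principle*. Let $E\subset Q$, where $Q$ is disjoint from the seed. Suppose every site of $Q\setminus E$ is healthy, or has fewer neighbors outside $Q$ than its threshold. Then any infected site of $Q\setminus E$ is preceded strictly in time by an infected site of $E$. Indeed, a first infected site of $Q\setminus E$ needs an earlier infected neighbor in $Q$.

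Introduce the linear forms
$$f_0(v)=-s(v),\qquad f_j(v)=2s(v)-(2d-1)v_j\quad(1\le j\le d).$$
The coefficients of each form are at least $1$ in modulus, and their moduli sum to at most $4d$. Put $\sigma_0=2dL'$.

**Lemma 7.** *Let $x\in X$, and suppose all sites within $\sigma_0$ of $x$ are clean. Let $1\le j\le d$, or let $j=0$ and $\operatorname{dist}(x,D')>\sigma_0$. Then some $x'\in X$, infected strictly before $x$, satisfies*
$$|x'-x|\le\sigma_0,\qquad f_j(x'-x)\ge|x'-x|/(4d).$$

*Proof.* **(a) Suppose $x$ has a neighbor in $D'$.** Then $j\ne0$, and
$$x^-:=x-(3w+1)\mathbf 1\in D,\qquad x-3w\mathbf 1\notin D .$$
In this case we only use that $x^-$ is clean. Call a value of the $j$th coordinate *generic* if it differs by more than $w$ from that of every obstacle in $B(x^-,R_0)$.

We first find $y\notin D$, infected no later than $x$, with $y_j$ generic and $\|y-x\|_\infty\le3w$. If $x_j$ is generic, take $y=x$. Otherwise $x_j\pm3w$ are generic by (G2). Consider the boxes centered at $x$ with half-width $3w$ in direction $j$ and half-width $r\in\{1,\dots,d+1\}$ in the other directions. They miss $D$. By (G8), one of them has no weak site on its edges parallel to $e_j$. The barrier principle, with $E$ the two faces normal to $e_j$, gives $y$.

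Let $y^*$ be minimal among the sites below $y$ that are outside $D$ and have $j$th coordinate $y_j$. Let $o\le y^*$ be a corner. Then $o_i=y^*_i$ for $i\ne j$, and $y^*$ lies on the edge of $o$ in direction $j$. Lemma 6 applies to $x^-$ and $o$.

We have $y_i-o_i\le2L$ for every $i$. Otherwise (9) would give
$$o^i\le y-(6w+1)\mathbf 1\le x^- ,$$
which is impossible because $x^-\in D$.

Since $y_j$ is generic, the healthy edge through $y^*$ extends at least $w$ in both directions. By (G7), choose $z_-\in[y_j-w,y_j-1]$ and $z_+\in[y_j+1,y_j+w]$ such that, at these two values of the $j$th coordinate, the segments of length $L'$ leaving the edge in the directions $e_i$, $i\ne j$, have no weak site. Let
$$Q=\{\xi:\ z_-\le\xi_j\le z_+,\ \ o_i\le\xi_i\le o_i+L'\text{ for }i\ne j\},$$
and let $E$ be the union of its faces $\xi_i=o_i+L'$, $i\ne j$. The box $Q$ misses $D$, and $y\in Q\setminus E$.

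Every site of $Q\setminus E$ is of one of three kinds:

- it lies on the healthy edge;
- it lies on one of the chosen segments, is not weak, and has $d-1$ neighbors outside $Q$;
- it has at most $d-2$ neighbors outside $Q$.

By (G1) the barrier principle applies. It gives $x'\in E$ infected strictly before $y$.

Say $x'_i=o_i+L'$. By (9), $x'-3w\mathbf 1\ge o^i$, so $x'\in X$. The coordinates of $x'-x$ other than the $j$th lie in $[-3L,L'+3w]$, and the $i$th is at least $L'-3L$. The $j$th is at most $4w$ in modulus. Therefore
$$f_j(x'-x)\ge2\big(L'-3(d-1)L\big)-8dw\ge L',\qquad|x'-x|\le dL'.\tag{10}$$

**(b) Suppose $x$ has no neighbor in $D'$.** Let $\chi_i=\pm1$ be the signs of the coefficients of $f_j$. By (G6), choose an obstacle $o$ with $0\le\chi_i(x_i-o_i)<u$ for all $i$, whose rays have no weak site within distance $M$. Let
$$Q=\{\xi:\ 0\le\chi_i(\xi_i-o_i)\le M\text{ for all }i\}\setminus D' .$$
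Let $E$ consist of the sites of $Q$ that lie on a face $\chi_i(\xi_i-o_i)=M$ or are adjacent to $D'$.

Within $Q\setminus E$, only $o$ can have $d$ neighbors outside $Q$, and only sites on its rays can have $d-1$. The barrier principle gives $y\in E\subset Q$ infected strictly before $x$. It satisfies
$$y\in X,\qquad|y-x|\le\sqrt d\,M,\qquad f_j(y-x)\ge-4du\ge-M/2 .$$

If $y$ is on one of the above faces, then $f_j(y-x)\ge M-4du\ge M/2$, and we take $x'=y$. Otherwise $y$ is adjacent to $D'$, so $j\ne0$, and we apply (a) at $y$. By (10), the resulting site has $f_j(x'-x)\ge L'/2$ and $|x'-x|\le2dL'$. ∎

We now extend this to all scales. Define
$$X_k=X\setminus\bigcup_{i<k}N_i^7,\qquad\sigma_{k+1}=\Lambda_k^8R_k,\qquad c_k=2^{-k}/(4d).$$
Note that $\sigma_k\le R_k$.

**Lemma 8.** *Let $x\in X_k$ satisfy $\operatorname{dist}(x,F_i)>\Lambda_i^6R_i+\sigma_k$ for all $i\ge k$. Let $1\le j\le d$, or let $j=0$ and $\operatorname{dist}(x,D')>\sigma_k$. Then some $x'\in X_k$, infected strictly before $x$, satisfies*
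$$|x'-x|\le\sigma_k,\qquad f_j(x'-x)\ge c_k|x'-x| .$$

*Proof.* The case $k=0$ is Lemma 7. Assume the statement at scale $k$, and call the move it provides a *$j$-step*. Let $x$ and $j$ satisfy the hypotheses at scale $k+1$.

If the set in (I) is empty, one $j$-step suffices. Otherwise take $z$ from (I) and put $r=2\Lambda_k^6R_k$. The distance conditions for a step hold at all sites of $B(x,\sigma_{k+1}-\sigma_k)$ outside $B(z,r)$.

For a set $I$ with $\{1,\dots,d\}\subset I\subset\{0,\dots,d\}$, consider the region
$$U=\{y:\ f_i(y-z)\le4dr\text{ for all }i\in I\}\ \supset\ B(z,r).$$
Let $y\in U$, $v=y-z$ and $s=s(v)$. Summing the inequalities for $1\le i\le d$ gives $s\le4d^2r$. Each of them bounds one coordinate from below, and the other $d-1$ bound it from above:
$$\frac{2s}{2d-1}-Cr\le v_i\le\frac{s}{2d-1}+Cr .\tag{11}$$
If $0\in I$, then also $s\ge-4dr$, so $U\subset B(z,C_1r)$ for a constant $C_1$.

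We choose $I$ as follows.

- If $\operatorname{dist}(z,D')>(C_1+2)r$, take $I=\{0,\dots,d\}$ and $C_*=C_1$.
- Otherwise take $I=\{1,\dots,d\}$. Since $D'$ is a down-set, any $y\notin D'$ has some $v_i>-(C_1+2)r$. For $y\in U\setminus D'$, Eq. (11) then bounds $s$ below by $-Cr$. Hence $U\setminus D'\subset B(z,C_*r)$ for a constant $C_*$.

In both cases $U\cap X\subset B(z,C_*r)$. Let $W=B(z,(C_*+1)r)$. Since $x\in X_{k+1}$, it lies outside $W$.

Build a chain from $x$ by the following rule. From a site outside $W$, make a $j$-step. From a site $y\in W\setminus U$, choose $i\in I$ with $f_i(y-z)>4dr$ and make an $i$-step. Neither kind of step can enter $U$. If $0\in I$, then $W$ is farther than $r\ge\sigma_k$ from $D'$, so the $0$-steps used in $W$ are allowed.

Stop at the first site $x'$ with
$$|x'-x|\ge\sigma_{k+1}/2\qquad\text{and}\qquad|x'-z|>2\Lambda_k^7R_k .$$
Up to that time the chain stays within $\sigma_{k+1}/2+4\Lambda_k^7R_k+2\sigma_k\le\sigma_{k+1}-\sigma_k$ of $x$. All the steps are therefore available, including when $j=0$. Infection times strictly decrease along the chain, so it does stop, and $x'\in X_{k+1}$.

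Before the first and after the last visit to $W$, only $j$-steps are made. The displacement in between is at most $Cr$. Thus
$$f_j(x'-x)\ge c_k|x'-x|-Cr\ge c_{k+1}|x'-x| ,$$
because $\sigma_{k+1}/r=\Lambda_k^2/2$. ∎

**Proof of Eq. (5).** The first inclusion follows from $D\setminus Z\subset A$. For the second, suppose that $X\setminus Z'$ is nonempty, and let $x$ be one of its earliest infected sites. By Lemma 1, choose $k$ with $\operatorname{dist}(x,F_i)>R_{i+1}$ for all $i\ge k$. Lemma 8 gives an earlier site $x'\in X_k$ within $\sigma_k$ of $x$. This site is also outside $N_i^7$ for all $i\ge k$. Hence $x'\in X\setminus Z'$, a contradiction. ∎

## S5. The Pinned Phase

We adapt the orthant construction of [10] to a tilted plane, using two published results.

- If sites of $\mathbb Z^{d-1}\times\mathbb Z$ are open independently with probability greater than $1-(2d)^{-2}$, there is almost surely a function $h:\mathbb Z^{d-1}\to\{1,2,\dots\}$ that changes by at most $1$ between neighbors and has every $(p,h(p))$ open [11, Theorem 1].
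- A $\{0,1\}$-valued field with a given finite range of dependence dominates an independent field of any prescribed density below $1$, provided its marginals are close enough to $1$ [15].

**Lemma 9.** *At $b=b_+:=\lambda n_1\cdots n_da^d$ we have $\varphi=0$.*

*Proof.* Divide the lattice into cells $\{x:\ v_i\le an_ix_i<v_i+1\text{ for all }i\}$, indexed by $v\in\mathbb Z^d$. Call a cell *open* if it contains an obstacle $o$ such that the box
$$Q_o=o+\prod_i\big[0,(4d^2+1)/(an_i)\big]$$
has no site with $\tau\le d-2$, and its $d$ edges at $o$ have no weak site.

A cell contains $(1+o(1))\lambda$ obstacles on average. Two of them share a coordinate with probability at most $C\lambda^2Ka$. A site with $\tau\le d-2$ occurs in one of the relevant boxes with probability at most $Ca$. The edges have total length at most $C/a$, so the argument for (G6) applies. Thus a cell is open with probability tending to $1$ as $a\to0$. The range of dependence between cells is bounded.

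By the two results above, there is a function $h$ as described such that all the cells
$$v(p)=4d\sum_{i<d}p_i(e_i-e_d)+h(p)\mathbf 1,\qquad p\in\mathbb Z^{d-1},$$
are open. Choose a qualifying obstacle $o(p)$ in each, and set
$$\Sigma=\bigcup_p\big(o(p)+\mathbb N^d\big).$$
On $\Sigma$ we have $n\cdot x\ge d/a>0$, so $\Sigma$ misses the seed.

Fix $p$ and an axis $i$. The vector $de_i-\mathbf 1$ is an integer combination of the vectors $e_k-e_d$, with coefficients of total modulus at most $2d$. Hence there is $p'$ such that $v(p')-v(p)$ has $i$th coordinate at most $4d^2$ and all other coordinates at most $-2d$.

It follows that a site of $o(p)+\mathbb N^d$ lying beyond $Q_{o(p)}$ in direction $i$ exceeds $o(p')$ strictly in every coordinate. Such a site has no neighbor outside $\Sigma$. Inside $Q_{o(p)}$, only $o(p)$ can have $d$ neighbors outside $\Sigma$, and only sites on the edges at $o(p)$ can have $d-1$.

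Every site of $\Sigma$ thus has fewer outside neighbors than its threshold, so $\Sigma$ is healthy. If $\varphi$ were positive, the ergodic theorem would show that $A_\infty$ meets every ray $y+\mathbb N\mathbf 1$. This is impossible because $\Sigma$ contains such a ray. ∎

## S6. The Jump

**Proof of Theorem 2.** By Lemma 1 and Eq. (5), only the last assertion remains. Suppose that $\varphi>0$. Since the clusters of $Z'$ are finite, there is $\Delta<\infty$ such that the following event has positive probability: $x\in A_\infty$, and the $Z'$-cluster of $x$ is empty or has diameter at most $\Delta$. By the ergodic theorem, almost surely every ray $y+\mathbb N\mathbf 1$ contains infinitely many such sites $x$.

Suppose that $y\in H^*$. Then $D'$ misses the orthant $y+3w\mathbf 1+\mathbb N^d$. Choose $x=y+t\mathbf 1$ as above, with $t>3w+\Delta+2$. This site is infected, so it is joined to the seed by a path of infected sites. By (5), the path lies in $Z'$ until it leaves the orthant. The $Z'$-cluster of $x$ therefore has diameter greater than $\Delta$, a contradiction.

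Hence $H^*$ is almost surely empty, and $P(x\in A)\ge1-P(x\in Z)\ge1-a^\theta$ for every $x$. ∎

**Proof of Theorem 1.** The density $\varphi$ is nonincreasing in $b$. Put $b_c=\sup\{b:\varphi>0\}$. Lemmas 4 and 9 give $b_-\le b_c\le b_+$, which is (3), and $\varphi=0$ for $b>b_c$.

The interval $[b_-,b_+]$ lies within the range (4). By Theorem 2, $\varphi\ge1-a^\theta$ for $b_-\le b<b_c$. For $b<b_-$ the same bound follows from Lemma 4 and monotonicity. ∎
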